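\documentclass[prb,reprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Sharp Error Bounds for the Complex Envelope Variable Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove error bounds for the stationary Complex Envelope Variable Approximation (CEVA) that hold for every convex potential, at every amplitude and for any number of degrees of freedom.
Asymmetric potentials are included by means of a constant shift.
At a given energy, the ratio of the least action in the CEVA to the least action of an exact periodic motion lies between $1$ and $\pi/\sqrt6$, and between $1$ and $\pi/\sqrt8$ if the potential is even.
Both constants are the best possible, and they also bound the error in the highest frequency of hard and soft systems at a given mean Lagrangian.
For lattices with quadratic and quartic springs the error is below $0.76\%$, whatever the size and the coupling.
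We also find the sharp bound for travelling waves in Fermi--Pasta--Ulam chains and the worst-case order of convergence when more harmonics are kept.
\end{abstract}

\maketitle

\section{Introduction}\label{Int}

Strongly nonlinear oscillations occur in mechanical structures, molecular chains and crystals.
Exact solutions are rare in these problems, and often there is no small parameter in which to expand.
A common remedy is to keep a single harmonic of the motion.
This idea underlies the harmonic balance method \cite{Mickens}, the rotating wave approximation for discrete breathers \cite{Sievers,Flach} and the variational estimates with sinusoidal trial orbits \cite{Gray}.
Smirnov and Manevitch \cite{SM} developed it into the Complex Envelope Variable Approximation (CEVA) and proposed to use it for nonlinear normal modes of unrestricted amplitude.
They supported this proposal by examples, without an error estimate.
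They also pointed out that their equations lose the asymmetric part of the potential, and left this problem open.

Several kinds of rigorous results on single-harmonic approximations are known.
The theorems of Urabe and Stokes and their successors certify a given approximate solution when its residual is small and the linearized problem is nondegenerate \cite{Urabe,Stokes,GG1,Woiwode}.
Their constants depend on the system and on the orbit.
For one degree of freedom there are variational bounds on the period \cite{Benguria} and detailed comparisons for particular potentials \cite{GG2}.
For lattices, the envelope equation has been justified at small amplitude and weak coupling \cite{Bambusi,Pelinovsky}.
In convex systems, exact periodic orbits of any amplitude are obtained from extremal principles \cite{Clarke,Groesen}, and so are lattice waves \cite{Filip,Herrmann}.
The result closest in spirit to ours comes from symplectic geometry.
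For centrally symmetric convex energy surfaces, Gluskin and Ostrover \cite{GO} estimated the least action by a finite-dimensional quantity up to a factor of $4$, and Akopyan and Karasev \cite{AK} reduced this factor to below $2$.
Their quantity is not the one computed by the CEVA.
To our knowledge, no error bound for the CEVA or for harmonic balance has been available that is uniform in the amplitude, the dimension and the potential.

Here we obtain such bounds for convex potentials, with optimal constants.
Section \ref{Method} contains the general estimates, inequalities (\ref{mainX}) and (\ref{mainW}).
In section \ref{Example} we treat an asymmetric oscillator, lattices with power nonlinearities and travelling waves.
The limits of the results are discussed in section \ref{Conclusion}.
Three auxiliary proofs are placed in the Appendices.

\section{The Accuracy of the Complex Envelope Variable Approximation}\label{Method}

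We study the conservative system
\begin{equation}\label{system}
\frac{d^2u}{dt^2}+\nabla V(u)=0,\qquad u\in\mathbb R^d .
\end{equation}
Throughout the paper $V$ is convex and continuously differentiable, $V\ge V(0)=0$, and $V(u)\to\infty$ as $|u|\to\infty$.

By a \emph{loop} we mean a $2\pi$-periodic function $y(\theta)\in\mathbb R^d$ with a square-integrable derivative.
Angular brackets denote the average over $\theta$, and
\begin{equation}
(y,h)=\langle y'\cdot h'\rangle,\quad \|y\|^2=(y,y),\quad G[y]=\langle V(y)\rangle .
\end{equation}
Let $\Lambda$ be a set of positive integers containing $1$, and let $\mathcal H_\Lambda$ be the space of zero-mean loops whose harmonics have numbers in $\Lambda$.
A \emph{$\Lambda$-solution} is a loop $y=c+v$, with constant $c$ and nonzero $v\in\mathcal H_\Lambda$, together with a frequency $\omega>0$ such that
\begin{equation}\label{HB}
\langle\nabla V(y)\rangle=0,\qquad \langle\nabla V(y)\cdot h\rangle=\omega^2(y,h)
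\end{equation}
for all $h\in\mathcal H_\Lambda$.
If $\Lambda$ contains all positive integers, equations (\ref{HB}) say that $u(t)=y(\omega t)$ solves (\ref{system}) exactly.
We mark this case by the subscript $*$.

The case $\Lambda=\{1\}$ is marked by the subscript $1$.
Writing $y=c+\sqrt{2/\omega}\,\mathrm{Re}(\psi e^{-i\theta})$ with $\psi\in\mathbb C^d$, we obtain
\begin{equation}\label{CEVA}
\frac{\omega}{2}\psi-\frac{1}{\sqrt{2\omega}}\langle\nabla V(y)e^{i\theta}\rangle=0,\qquad\langle\nabla V(y)\rangle=0 .
\end{equation}
For $c=0$ the first equation is the stationary equation of Ref.~\onlinecite{SM}.
The second one fixes the shift $c$, as is usual in harmonic balance \cite{Mickens}.
Below, the CEVA means the pair (\ref{CEVA}).

Each solution has a mean kinetic energy $K$, an energy $E$, a mean Lagrangian $H$ and an action $X$:
\begin{equation}
\begin{gathered}
K=\tfrac12\omega^2\|y\|^2,\qquad X=\omega\|y\|^2,\\
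E=K+G[y],\qquad H=K-G[y].
\end{gathered}
\end{equation}
For an exact solution $X=(2\pi)^{-1}\oint\dot u\cdot du$.
In the CEVA, $X=|\psi|^2$ is the occupation number and $H=\omega|\psi|^2/2-G$ is the Hamilton function of the envelope.

The exact and approximate solutions cannot be compared uniformly at equal amplitudes.
Indeed, take $V=|u|^p$ with $d=1$ and unit amplitude.
As $p\to\infty$ the exact frequency tends to $\pi/\sqrt2$, while the CEVA value $\omega^2=2p\langle|\cos\theta|^p\rangle$ grows as $\sqrt p$.
We therefore compare the solutions at equal $E$ or at equal $H$.

Let $X_\Lambda(E)$ be the least action among the $\Lambda$-solutions with energy $E>0$.
In a linear system it belongs to the normal mode of highest frequency.
Let $\omega_\Lambda(H)$ be the highest frequency among the $\Lambda$-solutions with a given $H$.
We consider $\omega_\Lambda(H)$ in two cases.
A potential is called \emph{hard} if $\sqrt V$ is convex and $V/|u|^2\to\infty$ at infinity; then we take $H>0$.
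It is called \emph{soft} if $V/|u|^2\to0$ at infinity; then we take $H<0$.
The soft case is treated in Appendix C.

The problem for the action and the problem for the frequency of a hard system can be handled together.
In these two problems we put, respectively,
\begin{equation}\label{Gamma}
\begin{aligned}
\nu&=1/X, &\Gamma[y]&=\left[2(E-G[y])\right]^{-1/2};\\
\nu&=\omega, &\Gamma[y]&=\left[2(H+G[y])\right]^{1/2}.
\end{aligned}
\end{equation}
In the first line $\Gamma=\infty$ if $G\ge E$.
Both functionals are convex.
The first is an increasing convex function of the convex functional $G$.
The second is, up to a factor, the Euclidean length of the pair formed by $\sqrt H$ and the $L^2$ norm of the nonnegative convex function $\sqrt{V(y)}$.
We shall also use that, for $\nu,t>0$,
\begin{equation}\label{phi}
\Gamma[y]\le\nu\sqrt t\quad\Longleftrightarrow\quad G[y]\le\varphi_\nu(t),
\end{equation}
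where $\varphi_\nu(t)=E-1/(2\nu^2t)$ in the first problem and $\varphi_\nu(t)=\nu^2t/2-H$ in the second.
In both cases $\varphi_\nu$ is concave.

For a zero-mean loop $v$ we now eliminate the amplitude and the shift:
\begin{equation}\label{N}
N(v)=\inf_{s>0,\;c\in\mathbb R^d}\frac{\Gamma[c+sv]}{s}.
\end{equation}
This functional has three properties.

(a) $N(\lambda v)=\lambda N(v)$ for $\lambda\ge0$, and $N(v_1+v_2)\le N(v_1)+N(v_2)$.
To see the latter, take $y_i=c_i+s_iv_i$ and define $s$ by $1/s=1/s_1+1/s_2$.
The convex combination $y=(s/s_1)y_1+(s/s_2)y_2$ differs from $s(v_1+v_2)$ by a constant, and $\Gamma[y]/s\le\Gamma[y_1]/s_1+\Gamma[y_2]/s_2$.

(b) $N$ is continuous under uniform convergence.
Indeed, the choice $c=0$, $s=r/\max|v|$ with a small fixed $r$ gives $N(v)\le\mathrm{const}\cdot\max|v|$, and continuity follows from (a).

(c) The loops $v(\theta)$ and $v(m\theta)$, $m=1,2,\dots$, have the same value of $N$, since they give the same averages $G$.

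In Appendix A we show that the extremal solutions exist and that the greatest $\nu$ among the $\Lambda$-solutions is
\begin{equation}\label{Rayleigh}
\nu_\Lambda=\max_{0\ne v\in\mathcal H_\Lambda}\frac{N(v)}{\|v\|}.
\end{equation}
This is a form of the minimax principle for natural systems \cite{Groesen}.
It gives $\nu_\Lambda\le\nu_*$ at once.
In Appendix B we show that for even $V$ the maximum $\nu_*$ is reached on a loop with odd harmonics only.

The essential step is the opposite estimate.
We write the Fourier series of $v$ as $v(\theta)=\sum_m v_m(m\theta)$, where each $v_m$ belongs to $\mathcal H_1$.
The series converges absolutely and uniformly, and $\|v\|^2=\sum m^2\|v_m\|^2$.
By property (c), every overtone can be estimated as if it were the fundamental harmonic.
Properties (a) and (b) and the Cauchy--Schwarz inequality then give
\begin{equation}\label{key}
N(v)\le\sum_mN(v_m)\le\nu_1\sum_m\|v_m\|\le\nu_1\sqrt C\,\|v\|,
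\end{equation}
where $C=\sum m^{-2}$.
For even $V$ only odd $m$ are needed.
Hence $\nu_1\le\nu_*\le\sqrt C\,\nu_1$ with
\begin{equation}\label{C}
C=\frac{\pi^2}{6}\ \text{ in general},\qquad C=\frac{\pi^2}{8}\ \text{ for even }V .
\end{equation}

Together with Appendix C, this proves our main result.
\emph{For every potential of the class considered, every $d$ and every $E>0$,}
\begin{equation}\label{mainX}
\frac{X_1(E)}{\sqrt C}\le X_*(E)\le X_1(E).
\end{equation}
\emph{If $V$ is hard and $H>0$, or $V$ is soft and $H<0$, then also}
\begin{equation}\label{mainW}
\omega_1(H)\le\omega_*(H)\le\sqrt C\,\omega_1(H).
\end{equation}
Thus an exact periodic motion exists with its action in interval (\ref{mainX}), and no periodic motion of that energy has its action below this interval.

The same argument applies when more harmonics are kept.
Let $D$ be a set of positive integers such that every $n$ (every odd $n$, for even $V$) can be written as $mk$ with $m\in D$ and $k\in\Lambda$.
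Assigning each $n$ to one such $m$, we get $v=\sum_{m\in D}v_m(m\theta)$ with $v_m\in\mathcal H_\Lambda$ and mutually orthogonal terms.
So inequalities (\ref{key}), (\ref{mainX}) and (\ref{mainW}) hold with the subscript $\Lambda$ in place of $1$ and with $C_\Lambda=\sum_{m\in D}m^{-2}$ in place of $C$.

For $\Lambda=\{1,2\}$ we take for $D$ the numbers $4^jq$ with $j\ge0$ and odd $q$.
For even $V$ and $\Lambda=\{1,3\}$ we take the numbers $9^jq$ with $q$ coprime to $6$.
For $\Lambda=\{1,\dots,M\}$ we take $m=1$ and all $m>M$.
The results are
\begin{equation}\label{higher}
C_{\{1,2\}}=\frac{2\pi^2}{15},\quad C_{\{1,3\}}=\frac{9\pi^2}{80},\quad C_{\{1,\dots,M\}}<1+\frac1M .
\end{equation}

We now show that the constants are sharp.
Take $d=1$, $E=1$ and put $S=\sum_{n\in\Lambda}n^{-2}$.
By the Cauchy--Schwarz inequality, any $v\in\mathcal H_\Lambda$ with $\|v\|=1$ satisfies $\max|v|\le\sqrt{2S}$.
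Equations (\ref{N}) and (\ref{Rayleigh}) read
\begin{equation}\label{minmax}
X_\Lambda=\min_{\|v\|=1}\ \max_{s,c}\ s\sqrt{2(1-G[c+sv])},
\end{equation}
while $X_*=\pi^{-1}\int\sqrt{2(1-V)}\,du$, the integral being taken between the turning points.

First let $V=|u|^p$, which for large $p$ describes a particle between two walls.
Here $X_*\le\sqrt8/\pi$.
The choice $c=0$, $s=r/\sqrt{2S}$ with $r<1$ gives $X_\Lambda\ge r\sqrt{(1-r^p)/S}$.
Letting $p\to\infty$ and then $r\to1$, we see that no constant below $\pi^2/(8S)$ can serve for all even potentials.

Next let $V=u^p$ for $u\ge0$ and $V=g|u|^p$ for $u<0$.
In the limit $p\to1$, $g\to\infty$ this is a bouncing ball, and $X_*\to\sqrt8/(3\pi)$.
We choose $c=2/3$ and $s=c/\sqrt{2S}$.
Then $0\le c+sv\le4/3$, so $G\le(4/3)^{p-1}c\to2/3$ and $\liminf X_\Lambda\ge2/(3\sqrt{3S})$.
Hence no constant below $\pi^2/(6S)$ can serve for all convex potentials.

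These lower bounds coincide with both constants (\ref{C}) and with the first two constants (\ref{higher}).
For $M$ harmonics the lower bound exceeds $1+6/[\pi^2(M+1)]$, so the worst-case error is exactly of order $1/M$.

The same examples show that the frequency bounds are sharp.
If $V$ is positively homogeneous of degree $p\ne2$, equations (\ref{HB}) with $h=v$ give $2K=pG$, whence
\begin{equation}\label{virial}
H=\frac{p-2}{p+2}E,\qquad\omega X=\frac{2p}{p+2}E .
\end{equation}
Equal $H$ then means equal $E$, and $\omega_*/\omega_\Lambda=X_\Lambda/X_*$.
The first family is hard for $p>2$, and the second is soft for $1<p<2$.

The method also restricts the waveform of an exact extremal solution $y=c+v$ of either problem (\ref{Gamma}).
Let $h$ be the sum of those harmonics of $v$ whose numbers are divisible by $m$.
Property (c) and equation (\ref{Rayleigh}) give $N(h)\le\nu_*\|h\|/m$.
Inequality (\ref{support}) of Appendix A gives $N(h)\ge\nu_*\|h\|^2/\|v\|$.
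So these harmonics carry at most the fraction $1/m^2$ of the mean kinetic energy.
Every $n>1$ has a prime divisor, and therefore the share of the fundamental harmonic is at least
\begin{equation}
1-\sum_{m\ \mathrm{prime}}m^{-2}>0.547 .
\end{equation}
For an extremal solution with odd harmonics the term $m=2$ is absent, and the share exceeds $0.797$.

In practice the bounds are obtained in four steps.

i) Average the potential over the shifted harmonic motion.

ii) Solve equations (\ref{CEVA}) for the shift and the envelope.

iii) Select the solution with the least $|\psi|^2$ at the given $E$, or with the highest $\omega$ at the given $H$.

iv) Apply inequality (\ref{mainX}) or (\ref{mainW}).

\section{Examples and Applications}\label{Example}

\subsection{Oscillations in an asymmetric well}

For the Toda oscillator $V=e^u-1-u$ and the loop $y=c+A\cos\theta$, equations (\ref{CEVA}) give
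\begin{equation}
c=-\ln I_0(A),\qquad\omega^2=\frac{2I_1(A)}{A\,I_0(A)},
\end{equation}
where $I_0$ and $I_1$ are the modified Bessel functions.
The energy and the action are
\begin{equation}
E=\frac{A\,I_1(A)}{2I_0(A)}+\ln I_0(A),\qquad X_1=\sqrt{\frac{A^3I_1(A)}{2I_0(A)}} .
\end{equation}
The energy increases with $A$, so these formulas define $X_1(E)$.
By (\ref{mainX}), the exact action lies between $0.779X_1$ and $X_1$ at all energies.
In particular, both grow as $E^{3/2}$.

The shift is indispensable.
If one sets $c=0$ and drops the second equation (\ref{CEVA}), then $E\ge I_0(A)-1$, so that $A=O(\ln E)$.
The action becomes $A\sqrt K=O(\sqrt E\ln E)$, which is wrong by an unbounded factor.

\subsection{Lattices with power nonlinearities}

The constants (\ref{C}) are approached by motions with impacts.
For the usual lattice models they can be reduced greatly.
Consider a finite sum
\begin{equation}\label{powers}
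V(u)=\sum_b\alpha_b|\ell_b\cdot u|^{p_b},\qquad\alpha_b>0,\quad p_b\ge2,
\end{equation}
where the vectors $\ell_b$ span $\mathbb R^d$.
Each term may be an on-site spring or a bond of any range.
The potential is even.
It is hard if the vectors with $p_b>2$ already span $\mathbb R^d$.

Let $\gamma_p$ be the ratio $X_1/X_*$ for the single oscillator $V=|u|^p$.
With $m_p=\langle|\cos\theta|^p\rangle$ and $E=1$, equation (\ref{minmax}) gives $X_1=\max_AA\sqrt{1-m_pA^p}$.
Hence
\begin{equation}\label{gammap}
\gamma_p=\frac{\pi p}{\sqrt8\,B(1/p,3/2)}\sqrt{\frac{p}{p+2}}\left[\frac{2}{(p+2)m_p}\right]^{1/p},
\end{equation}
where $B$ is the beta function.
In particular, $\gamma_2=1$, $\gamma_4\approx1.0075$ and $\gamma_6\approx1.0176$.
The error of $0.75\%$ for the single quartic oscillator is known \cite{Gray}.
We shall prove that no system (\ref{powers}) does worse than the worst of its springs taken alone.

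For the single oscillator and a scalar loop $r$ with odd harmonics, the best shift is zero (Appendix B).
So $N(r)$ is proportional to $\langle|r|^p\rangle^{1/p}$, and the inequality $N(r)\le\gamma_p\nu_1\|r\|$ becomes
\begin{equation}\label{scalar}
\langle|r|^p\rangle\le m_p\left(2\gamma_p^2\|r\|^2\right)^{p/2}.
\end{equation}

Now return to potential (\ref{powers}), in either problem (\ref{Gamma}), and put $\gamma=\max_b\gamma_{p_b}$.
Take $v$ with odd harmonics and $\|v\|=1$.
The matrix $\langle v'v'^{\,T}\rangle$ can be written as $\sum_k\mu_ke_ke_k^T$ with unit vectors $e_k$, $\mu_k>0$ and $\sum\mu_k=1$.
The loop $\sqrt2\,e_k\cos\theta$ has unit norm, so its value of $N$ is at most $\nu_1$.
The infimum (\ref{N}) is attained with $c=0$.
By (\ref{phi}), there are therefore $t_k>0$ with
\begin{equation}
G\left[\sqrt{2t_k}\,e_k\cos\theta\right]\le\varphi_{\nu_1}(t_k).
\end{equation}
Define $t=(\sum\mu_k/t_k)^{-1}$ and $\lambda_k=t\mu_k/t_k$, so that $\sum\lambda_k=1$ and $\sum\lambda_kt_k=t$.
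For the loop $y=\sqrt t\,v/\gamma$ we have
\begin{equation}
\gamma^2\|\ell_b\cdot y\|^2=\sum_k\lambda_kt_k(\ell_b\cdot e_k)^2 .
\end{equation}
We apply (\ref{scalar}) to each $r=\ell_b\cdot y$ and use the convexity of $x^{p_b/2}$ and then the concavity of $\varphi_{\nu_1}$:
\begin{equation}
\begin{aligned}
G[y]&\le\sum_k\lambda_k\sum_b\alpha_bm_{p_b}\left[2t_k(\ell_b\cdot e_k)^2\right]^{p_b/2}\\
&=\sum_k\lambda_kG\left[\sqrt{2t_k}\,e_k\cos\theta\right]\le\varphi_{\nu_1}(t).
\end{aligned}
\end{equation}
Thus $\Gamma[y]\le\nu_1\sqrt t$, and $N(v)\le\gamma\nu_1$.
We conclude that \emph{for every potential (\ref{powers}),}
\begin{equation}\label{lattice}
1\le\frac{X_1(E)}{X_*(E)}\le\gamma,\qquad1\le\frac{\omega_*(H)}{\omega_1(H)}\le\gamma,
\end{equation}
\emph{the second estimate holding when the potential is hard.}
The single oscillator shows that $\gamma$ cannot be lowered.

For example, take a Klein--Gordon ring with on-site potential $u_j^2/2+u_j^4/4$ and linear coupling $\beta\ge0$.
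With $y_j=\mathrm{Re}(A_je^{-i\theta})$, the CEVA is the stationary discrete nonlinear Schr\"odinger equation
\begin{equation}
(\omega^2-1)A_j=\tfrac34|A_j|^2A_j-\beta(A_{j+1}-2A_j+A_{j-1}).
\end{equation}
It gives the least action and the highest frequency with an error below $0.76\%$.
This holds for any number of particles, any coupling and any amplitude, whether the extremal mode is extended or localized.

For the oscillator $\ddot x+x+x^3+x^5=0$, used as a test in Ref.~\onlinecite{SM}, both errors (\ref{lattice}) are below $1.8\%$.
The frequency error of $5.6\%$ tabulated there at $A=5$ refers to a comparison at equal amplitudes.

\subsection{Travelling waves in the Fermi--Pasta--Ulam chain}

Consider the chain
\begin{equation}
\ddot u_j=W'(u_{j+1}-u_j)-W'(u_j-u_{j-1}),
\end{equation}
where $W$ satisfies our assumptions on $V$ with $d=1$.
We seek waves $u_j=y(\omega t-\kappa j)$ with $0<\kappa\le\pi$.
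In terms of $\Delta y(\theta)=y(\theta-\kappa)-y(\theta)$, the equation of motion is
\begin{equation}
\langle W'(\Delta y)\Delta h\rangle=\omega^2(y,h)\quad\text{for all }h .
\end{equation}
This is the problem of section \ref{Method} with $G[y]=\langle W(\Delta y)\rangle$, all quantities being taken per particle.
The CEVA profile $y=A\cos\theta$ gives the dispersion relation
\begin{equation}
\omega^2=\frac4A\sin\frac\kappa2\,\left\langle W'\!\left(2A\sin\frac\kappa2\cos\theta\right)\cos\theta\right\rangle .
\end{equation}

Properties (a) and (b) and formula (\ref{Rayleigh}) remain valid.
The only change in Appendix A is that $N(v)=0$ when $\Delta v=0$, and such a loop is never a maximizer.
Property (c) must be replaced.
If $w_n$ is the $n$th harmonic of $v$, then $\Delta w_n$ is a sinusoid of amplitude $\sqrt8\,|\sin(n\kappa/2)|\,\|w_n\|/n$.
The value $N(w_n)$ is proportional to this amplitude, with a factor independent of $n$.
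Therefore
\begin{equation}
N(w_n)=\rho_n\nu_1\|w_n\|,\qquad\rho_n=\frac{|\sin(n\kappa/2)|}{n\sin(\kappa/2)} .
\end{equation}
Summing as in (\ref{key}), we find that \emph{for the waves with wave number $\kappa$, inequality (\ref{mainX}), and for hard $W$ also inequality (\ref{mainW}), hold with}
\begin{equation}\label{Ckappa}
C(\kappa)=\sum_{n\ge1}\rho_n^2=\frac{\kappa(2\pi-\kappa)}{8\sin^2(\kappa/2)} .
\end{equation}

This constant is sharp for every $\kappa$.
For $W=|r|^p$ the functional $N(v)$ is proportional to $\langle|\Delta v|^p\rangle^{1/p}$.
Hence $N(v)/\nu_1\to\max|\Delta v|/[\sqrt8\sin(\kappa/2)]$ as $p\to\infty$.
Choose $\|w_n\|=\rho_n$, with such phases that all $\Delta w_n$ peak at $\theta=0$.
Then $\|v\|^2=C(\kappa)$ and the limit equals $C(\kappa)$, so $\nu_*/\nu_1\to\sqrt{C(\kappa)}$.

At the zone boundary $C(\pi)=\pi^2/8$, even for asymmetric bonds.
For long waves $C(\kappa)\simeq\pi/\kappa$.
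No bound for the single-harmonic dispersion relation can therefore be uniform in both the potential and the wavelength.

\section{Discussion}\label{Conclusion}

Table \ref{tab} collects the sharp constants.
They confirm, for the extremal modes of convex systems, the expectation of Ref.~\onlinecite{SM} that the CEVA needs no small parameter.
The reason is visible in estimate (\ref{key}).
Convexity bounds the potential energy of any waveform by that of its separate harmonics, and the $m$th harmonic costs $m^2$ times more kinetic energy than the first.
No nonresonance or nondegeneracy condition is involved.

\begin{table}[h]
\caption{Least upper bounds of $X_\Lambda/X_*$ over all energies, dimensions and potentials of a given class.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Potentials & $\Lambda$ & Bound\\
\hline
convex & $\{1\}$ & $\pi/\sqrt6\approx1.2825$\\
convex & $\{1,2\}$ & $\pi\sqrt{2/15}\approx1.1471$\\
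even convex & $\{1\}$ & $\pi/\sqrt8\approx1.1107$\\
even convex & $\{1,3\}$ & $3\pi/\sqrt{80}\approx1.0537$\\
(\ref{powers}) with powers $2,4,6$ & $\{1\}$ & $\gamma_6\approx1.0176$\\
(\ref{powers}) with powers $2,4$ & $\{1\}$ & $\gamma_4\approx1.0075$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The results have several limits.
The two-sided bounds concern the extremal mode, or the extremal wave with a given $\kappa$.
Any solution of (\ref{CEVA}) bounds $X_*$ from above, but the lower bound requires the solution of least action.
Convexity is essential in the proofs, so the large oscillations of the pendulum and of the sine lattice are not covered.
Nothing is claimed about stability or about the non-stationary equations of the CEVA.
Finally, for $M\ge3$ harmonics we have found the order of the worst-case error, but not its exact constant.

\appendix

\section{The extremal principle}

We first check that for $v\ne0$ the infimum (\ref{N}) is attained, and hence positive.
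Since $\langle v\rangle=0$,
\begin{equation}
\langle|c+sv|\rangle\ge\max\left(|c|,\ \tfrac12s\langle|v|\rangle\right).
\end{equation}
In both problems $\Gamma$ is bounded below by a positive number, so $\Gamma/s\to\infty$ as $s\to0$.
A convex potential that tends to infinity grows at least linearly.
Thus, in the first problem, the condition $G<E$ confines $(s,c)$ to a bounded set.
In the second problem $V/|u|^2\to\infty$, so $\Gamma/s\to\infty$ as $s+|c|\to\infty$.
In either case a minimum exists by continuity.

Next, a loop $y=c+v$ with $0\ne v\in\mathcal H_\Lambda$ is a $\Lambda$-solution with the prescribed $E$ or $H$ and with the value $\nu$ if and only if
\begin{equation}\label{critical}
\Gamma[y]=\nu\|y\|,\qquad\Gamma'[y](b+h)=\nu\frac{(y,h)}{\|y\|}
\end{equation}
for all $b\in\mathbb R^d$ and $h\in\mathcal H_\Lambda$.
To see this, put $K=E-G$ or $K=H+G$, respectively, and $\omega^2=2K/\|y\|^2$.
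The first equality then says that $\nu=1/X$ or $\nu=\omega$.
In both problems $\Gamma'=\Gamma G'/(2K)$, so the second equality becomes $G'[y](b+h)=\omega^2(y,h)$, which is (\ref{HB}).

Let $y$ be such a solution.
Convexity and (\ref{critical}) give
\[
\Gamma[b+sh]\ge\Gamma[y]+\Gamma'[y](b+sh-y)=s\nu\frac{(y,h)}{\|y\|}.
\]
Consequently,
\begin{equation}\label{support}
N(h)\ge\nu\frac{(v,h)}{\|v\|}\quad\text{for all }h\in\mathcal H_\Lambda .
\end{equation}
Taking $h=v$, we see that $\nu$ does not exceed the right-hand side of (\ref{Rayleigh}).

Conversely, the unit ball of $\mathcal H_\Lambda$ is compact under uniform convergence.
By property (b), $N$ reaches its maximum $\nu_\Lambda>0$ on this ball at some $w$, and $\|w\|=1$ by homogeneity.
Let $y=c+sw$ realize the infimum (\ref{N}), so that $\Gamma[y]=\nu_\Lambda\|y\|$.
For small $\varepsilon$ of either sign, property (a) gives
\begin{equation}
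\begin{aligned}
\frac{\Gamma[y+\varepsilon s(b+h)]}{s}&\ge N(w+\varepsilon h)\\
&\ge2N(w)-N(w-\varepsilon h)\\
&\ge\nu_\Lambda\left(2-\|w-\varepsilon h\|\right).
\end{aligned}
\end{equation}
The first and last expressions are differentiable and equal at $\varepsilon=0$.
Their derivatives there must coincide, which is the second equality (\ref{critical}).
So $y$ is a $\Lambda$-solution with $\nu=\nu_\Lambda$, and (\ref{Rayleigh}) is proved.

\section{Even potentials}

Let $V$ be even, and let $\nu_{\rm odd}$ be the maximum (\ref{Rayleigh}) over the loops with odd harmonics.
We prove that $\nu_*=\nu_{\rm odd}$.
For the least action on a smooth strictly convex energy surface this is due to Akopyan and Karasev \cite{AK}.
We adapt their idea of cutting a loop into halves, so as to cover both problems (\ref{Gamma}).

A loop $z$ has only odd harmonics exactly when $z(\theta+\pi)=-z(\theta)$.
In that case $G[c+z]=G[-c+z]$, so by convexity the best shift is $c=0$.

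Fix $\nu>\nu_{\rm odd}$.
By property (b), it suffices to prove $N(v)\le\nu\|v\|$ for a nonzero trigonometric polynomial $v$ of zero mean.
For real $\alpha$ put $b_\alpha=[v(\alpha)+v(\alpha+\pi)]/2$.
Let $z_\alpha=v-b_\alpha$ on $[\alpha,\alpha+\pi]$, continued by $z_\alpha(\theta+\pi)=-z_\alpha(\theta)$.
This is a nonzero loop with odd harmonics.
Since $b_{\alpha+\pi}=b_\alpha$ and $V$ is even,
\begin{equation}\label{halves}
\begin{aligned}
2G[s(v-b_\alpha)]&=G[sz_\alpha]+G[sz_{\alpha+\pi}],\\
2\|v\|^2&=\|z_\alpha\|^2+\|z_{\alpha+\pi}\|^2 .
\end{aligned}
\end{equation}

Let $J_\alpha$ be the set of $s>0$ for which $\Gamma[sz_\alpha]<\nu s\|z_\alpha\|$.
It is nonempty because $\nu>\nu_{\rm odd}$, and it is an interval because $\Gamma$ is convex.
Each of its points stays in it under a small change of $\alpha$.
Suppose that $J_\alpha$ and $J_{\alpha+\pi}$ were disjoint for all $\alpha$.
Their order on the $s$ axis would then be locally constant in $\alpha$, and hence constant.
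But the change $\alpha\to\alpha+\pi$ reverses this order.

So for some $\alpha$ the two intervals have a common point $s$.
Relations (\ref{phi}) and (\ref{halves}) and the concavity of $\varphi_\nu$ give
\begin{equation}
G[s(v-b_\alpha)]\le\varphi_\nu(s^2\|v\|^2).
\end{equation}
Hence $N(v)\le\nu\|v\|$, as required.

\section{Soft potentials}

Let $V$ be soft and $H<0$.
For a zero-mean loop $v\ne0$ put
\begin{equation}
\Phi(v)=\min_cG[c+v],\qquad Q(v)=\frac{2[H+\Phi(v)]}{\|v\|^2},
\end{equation}
and let $\Phi(0)=0$.
The functional $\Phi$ is convex, continuous under uniform convergence, and unchanged by $\theta\to m\theta$.
For a $\Lambda$-solution with the given $H$, the first equation (\ref{HB}) says that $c$ is the minimizing shift.
Therefore $\omega^2=Q(v)$.

The quotient $Q$ is negative for small $\|v\|$ and positive at large multiples of any fixed $v$.
Its upper limit as $\|v\|\to\infty$ is at most zero, because $V$ is soft.
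A maximizing sequence in $\mathcal H_\Lambda$ is thus bounded and stays away from zero.
A subsequence converges uniformly, and the norm cannot increase in the limit.
So $Q$ has a positive maximum $\omega_\Lambda^2$ at some $v$.

Let $y=c+v$ with the minimizing shift.
Then
\begin{equation}
\begin{aligned}
G[y+\varepsilon(b+h)]&\ge\Phi(v+\varepsilon h)\ge2\Phi(v)-\Phi(v-\varepsilon h)\\
&\ge2\Phi(v)+H-\tfrac12\omega_\Lambda^2\|v-\varepsilon h\|^2,
\end{aligned}
\end{equation}
with equality at $\varepsilon=0$.
Differentiation gives (\ref{HB}) with $\omega=\omega_\Lambda$.
Hence $\omega_\Lambda$ is the highest frequency of a $\Lambda$-solution, and $\omega_\Lambda\le\omega_*$.

For the opposite estimate, write any $v\ne0$ as $\sum_{m\in D}v_m(m\theta)$ as in section \ref{Method}, omitting the zero terms.
Put $a=\sum\|v_m\|$ and $\lambda_m=\|v_m\|/a$.
Then $a^2\le C_\Lambda\|v\|^2$, and each loop $v_m/\lambda_m$ has norm $a$.
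By convexity,
\begin{equation}
H+\Phi(v)\le\sum_m\lambda_m\left[H+\Phi(v_m/\lambda_m)\right]\le\tfrac12\omega_\Lambda^2a^2 .
\end{equation}
Thus $Q(v)\le C_\Lambda\omega_\Lambda^2$.
If $V$ is even, relations (\ref{halves}) with $s=1$ show that $Q(v)$ does not exceed the maximum of $Q$ over the loops with odd harmonics.
Only these loops need then be considered, and inequality (\ref{mainW}) follows with both constants (\ref{C}).

\end{document}
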